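\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{The ageing of the long-range spherical model from arbitrary initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The late-time kinetics of the long-range spherical model is solved for an arbitrary
initial state. The auto-correlation and auto-response functions are obtained with errors
that are uniform over all initial states. From them we derive necessary and sufficient
conditions for dynamical scaling, at and below the critical temperature, and the complete
list of ageing classes. We also construct a single initial state whose critical response
returns infinitely often, and arbitrarily closely, to that of every class. At criticality
the formula for the auto-correlation is proved for the finite, strictly constrained system,
started from any spin configuration, at all large times that are short compared with the
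finite-size time scale.
\end{abstract}

\section{Introduction}
\label{intro}
A ferromagnet that is brought suddenly to its critical temperature, or below it, does not
reach equilibrium in any finite time \cite{hohenberg,bray94}. It passes instead through a
family of non-equilibrium states. A central aim of the study of ageing is to sort these
states into universality classes, and to find which features of the preparation select the
class \cite{calabrese05}.

The sorting rests on the scaling hypothesis. For a large waiting time $s$ and an observation
time $t=xs$, the auto-correlation and the auto-response are expected to behave as
\begin{equation}
\label{hyp}
C(t,s)\approx s^{-b}f_C(x),\qquad R(t,s)\approx s^{-1-a}f_R(x),
\end{equation}
where $f_C$ and $f_R$ decay at large $x$ as $x^{-\lambda_C/z}$ and $x^{-\lambda_R/z}$, and
$z$ is the dynamic exponent. A class is labelled by these exponents and by the limiting
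fluctuation-dissipation ratio (FDR) $X^\infty$.

Both an initial magnetization \cite{janssen} and long-range initial correlations
\cite{bray91} can change the class. The spherical model \cite{godreche,baumann} allows this
to be examined exactly. Picone and Henkel \cite{picone} found five critical regimes of the
short-range model for power-law initial correlations. Dutta \cite{dutta} obtained their
long-range counterparts, and separately treated magnetized, uncorrelated states. The
crossover to the magnetized class was analysed by Annibale and Sollich
\cite{annibale06,annibale08}, and the upper critical dimension, for an uncorrelated start,
in \cite{ebbinghaus}. In these works the initial structure factor has a prescribed form,
and scaling is found by expanding a Laplace transform. This leaves open which initial states
scale at all, and whether the known classes are the only ones. It was also noted in
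\cite{dutta} that, in one regime, initial correlations weaker than the critical ones still
change the exponents, and no explanation was found.

Here we answer these questions with no assumption on the initial structure factor. Let
$A(t)$ be the mean square spin that results from the linear, noiseless relaxation of the
initial state, and let $f(t)$ be the same quantity for an uncorrelated state. We prove that
the response scales at $T_c$ if and only if $\int_0^tA$ is regularly varying, and at
$0<T<T_c$ if and only if $A+f$ is regularly varying. We give the corresponding conditions
for the correlation, list all the classes, and describe what happens when the conditions
fail. We also control the fluctuations of the constraint at $T_c$, which were only estimated
in \cite{dutta}; see also \cite{fusco}.

Some of the ideas used have precedents. The renewal structure of the constraint underlies
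the rigorous treatment of the spherical spin glass in \cite{benarous}, and the resolvent
that we use appears in \cite{annibale08}. Domains of attraction described by regular
variation, and orbits that are dense in a scaling attractor, are familiar from the theory of
sums of random variables, where they include Doeblin's universal laws \cite{feller}. Menon
and Pego developed the same picture for coagulation equations \cite{menon04,menon08}.

The paper is arranged as follows. Section \ref{sec:model} sets up the model and its formal
solution. The critical quench is treated in section \ref{sec:crit}, and phase ordering in
section \ref{sec:low}. Section \ref{sec:finite} deals with the finite, strictly constrained
system, and section \ref{conc} collects the results.

\section{Long-range spherical model}
\label{sec:model}
In this section we define the dynamics and write its solution in terms of one function,
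the resolvent, which does not depend on the initial state.

\subsection{The model}
Real spins on a periodic cubic lattice of $N=L^d$ sites obey $|S|^2=\sum_{\bf x}S_{\bf x}^2=N$.
They interact through the periodized couplings $J_{\bf x}\propto|{\bf x}|^{-(d+\sigma)}$,
${\bf x}\neq0$, with $\sum_{\bf x}J_{\bf x}=1$ and $0<\sigma<\min(2,d)$. Up to a constant the
Hamiltonian is $\frac12S\cdot\omega S$, where the matrix $\omega$ has the eigenvalues
\begin{equation}
\omega_k=\sum_{{\bf x}\in\mathbb{Z}^d}J_{\bf x}(1-\cos k\cdot{\bf x}).
\end{equation}
These lie in $[0,2]$, vanish only at $k=0$, and are asymptotic to a multiple of $|k|^\sigma$
there. The non-conserved dynamics is the Stratonovich equation
\begin{equation}
\label{langevin}
dS=P_S\left(-\omega S\,dt+\sqrt{2T}\circ dW\right),
\end{equation}
where $P_S$ projects orthogonally to $S$ and $W$ is a standard Brownian motion in
$\mathbb{R}^N$. We write
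\begin{equation}
w_k=2\omega_k,\qquad \delta=d/\sigma>1,\qquad \kappa=\min(1,\delta-1).
\end{equation}
The dynamic exponent is $z=\sigma$, and the upper critical dimension corresponds to $\delta=2$.

\subsection{Formal solution}
In infinite volume the constraint is imposed on average. A translation-invariant initial
state then enters only through its spectral measure, $C_k(0)\,d^dk/(2\pi)^d$, which we allow
to be singular. Let $\mu$ be the distribution of $w_k$ under this measure. It is a
probability measure on $[0,4]$, and we assume nothing else about it. Define
\begin{equation}
\fl A(t)=\int\mu(dw)\,e^{-wt},\qquad H(t)=\int_0^tA(\tau)\,d\tau,\qquad
f(t)=\int_ke^{-w_kt}\sim f_0\,t^{-\delta},
\end{equation}
where $\int_k$ is the average over the Brillouin zone. We put $m_0^2=\mu(\{0\})$; for an
ergodic state this is the squared magnetization. With $x=t/s>1$ and $y=(x+1)/2$, the
standard solution \cite{godreche,picone,dutta} reads
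\begin{eqnarray}
\label{volterra}
g=A+2Tf*g,\\
\label{C}
C(t,s)=\frac{1}{\sqrt{g(t)g(s)}}\left[A(ys)+2T\int_0^sf(ys-\tau)g(\tau)\,d\tau\right],\\
\label{R}
R(t,s)=f(ys-s)\sqrt{g(s)/g(t)},
\end{eqnarray}
where $*$ is convolution on $[0,t]$. The critical temperature is given by
$2T_c\int_0^\infty f=1$. In sections \ref{sec:crit} and \ref{sec:low} these equations define
the model.

\subsubsection{Scaling and regular variation}
~\\
A positive measurable function $\phi$ is regularly varying if $\phi(vt)/\phi(t)$ has a
positive, finite limit as $t\to\infty$ for every $v>0$. We use the following facts
\cite[chapter 1]{bgt}.

(i) The limit is $v^\rho$ for some index $\rho$, and the convergence is locally uniform.
When $\rho=0$, $\phi$ is called slowly varying.

(ii) If $\rho>-1$, then $\int^t\phi\sim t\phi(t)/(1+\rho)$.

(iii) If $\phi'$ is monotone, then $t\phi'(t)/\phi(t)\to\rho$ (monotone density theorem).

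(iv) Let $\phi$ be increasing, $\rho\ge0$ and $l$ slowly varying. Then
$\phi(t)\sim t^\rho l(t)/\Gamma(1+\rho)$ as $t\to\infty$ if and only if
$\int e^{-pt}d\phi(t)\sim p^{-\rho}l(1/p)$ as $p\to0$. The same holds with $0$ and $\infty$
exchanged (Karamata's Tauberian theorem).

We say that $C$ \emph{scales} if $C(xs,s)/\gamma(s)\to f_C(x)\in(0,\infty)$ for every $x>1$,
where $\gamma$ is regularly varying with index $-b$. The definition for $R$ is the same,
with index $-1-a$. This is (\ref{hyp}) with logarithmic and similar corrections allowed.
Taking ratios of (\ref{R}) at two values of $x$ shows that $R$ scales if and only if $g$ is
regularly varying. If $g$ has index $\psi$, then
\begin{equation}
\label{Rexp}
f_R(x)\propto(x-1)^{-\delta}x^{-\psi/2},\qquad a=\delta-1,\qquad \lambda_R/z=\delta+\psi/2 .
\end{equation}

The sign $\simeq$ will mean that the ratio of the two sides tends to one at large times
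\emph{uniformly over all} $\mu$, for fixed values of the scaling variables. The letter $c$
denotes positive constants that do not depend on $\mu$, $N$ or time, but may depend on $x$.

\subsubsection{The resolvent}
~\\
The solution of (\ref{volterra}) is
\begin{equation}
\label{gu}
g=A+u*A,\qquad u=\sum_{n\ge1}(2Tf)^{*n}.
\end{equation}
Denoting Laplace transforms by a hat, we have for $T\le T_c$
\begin{equation}
\frac1{1+\hat u(p)}=1-2T\hat f(p)=1-\frac{T}{T_c}+2T\int_k\frac{p}{w_k(p+w_k)} .
\end{equation}
The right side is a complete Bernstein function, so its reciprocal is a Stieltjes function
\cite[theorem 7.3]{ssv}. Hence $u$, like $A$ and $f$, is the Laplace transform of a positive
measure. In particular it is decreasing.

At $T_c$ the right side equals $p$ times the Laplace transform of
$F(t)=2T_c\int_t^\infty f$. Facts (iv) and (iii) then give
\begin{equation}
\label{u}
u(t)\sim\left\{\begin{array}{ll}
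\kappa\sin(\pi\kappa)\,t^{\kappa-1}/(2\pi T_cf_0),~&\delta<2\\
1/(2T_cf_0\ln t),&\delta=2\\
1/\int_0^\infty F,&\delta>2.
\end{array}\right.
\end{equation}
In all three cases $u$ has index $\kappa-1$, and
\begin{equation}
\label{chi}
\chi(t):=2T_c\,t^2f(t)u(t)\longrightarrow\chi_\infty=\kappa\sin(\pi\kappa)/\pi ,
\end{equation}
which vanishes for $\delta\ge2$.

For $0<T<T_c$ put $M^2=1-T/T_c$. The density $2T_cf$ has a regularly varying tail. The tail
of its $n$-fold convolution is therefore asymptotic to $nF(t)$, and is bounded by
$c_\epsilon(1+\epsilon)^nF(t)$ for any $\epsilon>0$ \cite[appendix 4]{bgt}. Summing the
series in (\ref{gu}) and using (iii), we get
\begin{equation}
\label{ulow}
1+\int_0^\infty u=M^{-2},\qquad u(t)\sim2Tf(t)/M^4 .
\end{equation}

\section{Critical quench from arbitrary initial conditions}
\label{sec:crit}
In this section $T=T_c$. We first obtain the constraint function $g$ and the two-time
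functions for every initial state, and then decide when they scale.

\subsection{Constraint function}
The initial state, as seen at time $s$, will be described by
\begin{equation}
h_s(v)=H(sv)/H(s).
\end{equation}
This function belongs to the set ${\cal B}$ of functions on $(0,\infty)$ of the form
\begin{equation}
\label{B}
h(v)=\int_{[0,\infty]}\frac{1-e^{-wv}}{1-e^{-w}}\,\nu(dw),
\end{equation}
with $\nu$ a probability measure. The kernel is taken to be $v$ at $w=0$ and $1$ at
$w=\infty$. The elements of ${\cal B}$ are smooth, non-decreasing and concave, and satisfy
\begin{equation}
\min(1,v)\le h(v)\le\max(1,v),\qquad vh'(v)\le h(v).
\end{equation}
Since the kernel is continuous on $[0,\infty]$, the set ${\cal B}$ is compact under
pointwise convergence. By concavity the derivatives converge as well.

To each $h\in{\cal B}$ we associate
\begin{equation}
\label{G}
\fl G_h(v)=\int_{[0,v]}(v-\theta)^{\kappa-1}dh(\theta)
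=v^{\kappa-1}h(v)+(1-\kappa)\int_0^v(v-\theta)^{\kappa-2}[h(v)-h(\theta)]\,d\theta ,
\end{equation}
where $dh$ includes an atom $h(0+)$ at the origin. For $\delta\ge2$, $G_h=h$. Concavity gives
$0\le h(v)-h(\theta)\le h(v)(v-\theta)/v$. Hence $G_h$ depends continuously on $h$, and
\begin{equation}
\label{Gb}
v^{\kappa-1}h(v)\le G_h(v)\le v^{\kappa-1}h(v)/\kappa .
\end{equation}
The function $G_h$ is analytic in $v>0$. It determines $h$, because
$\hat G_h(p)=\Gamma(\kappa)p^{1-\kappa}\hat h(p)$.

Now write (\ref{gu}) as
\begin{equation}
\frac{g(t)}{u(t)H(t)}=\frac{A(t)}{u(t)H(t)}+\int_0^1\frac{u(t-t\theta)}{u(t)}\,dh_t(\theta).
\end{equation}
The first term is at most $1/(tu(t))$, which tends to zero. On $\theta\le1-\epsilon$ the
integrand tends uniformly to $(1-\theta)^{\kappa-1}$. On $\theta>1-\epsilon\ge1/2$ we have
$h_t'\le2$, so this part is at most $2U(\epsilon t)/(tu(t))\to2\epsilon^\kappa/\kappa$, where
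$U(t)=\int_0^tu$. The same part of $G_{h_t}(1)$ is at most $2\epsilon^\kappa/\kappa$. None of
these bounds involves $\mu$, and $G_{h_t}(1)\ge1$. Thus $g(t)\simeq u(t)H(t)G_{h_t}(1)$.
Applying this at $t=sv$ gives
\begin{equation}
\label{gunif}
g(sv)\simeq u(s)H(s)\,G_{h_s}(v),
\end{equation}
locally uniformly in $v>0$.

We shall also need some bounds that hold at all times. Since $u$ is decreasing and
$A(t)\ge e^{-4t}$, equation (\ref{gu}) implies
\begin{equation}
\label{elem}
g(t)\ge u(t)H(t),\qquad \int_0^tg\le[1+U(t)]H(t)\le c(1+t)g(t).
\end{equation}

\subsection{Auto-correlation and auto-response functions}
We insert (\ref{gunif}) into (\ref{C}) and (\ref{R}), and use $A(ys)=H(s)h_s'(y)/s$. The
part $\tau<\epsilon s$ of the integral in (\ref{C}) is not covered by (\ref{gunif}), but by
(\ref{elem}) and (\ref{Gb}) its relative size is at most $c\epsilon^\kappa$ for large $s$. We
arrive at the basic formulae.

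\medskip\noindent{\bf Result 1.} {\it With $h=h_s$ and
$K_h(y)=\int_0^1(y-v)^{-\delta}G_h(v)\,dv$, uniformly over all initial states,}
\begin{eqnarray}
\label{Runif}
R(xs,s)\simeq f(s)\,(y-1)^{-\delta}\sqrt{G_h(1)/G_h(x)},\\
\label{Cunif}
C(xs,s)\simeq\frac{h'(y)+\chi(s)K_h(y)}{su(s)\sqrt{G_h(x)G_h(1)}} .
\end{eqnarray}

\noindent
Thus $R$ is always of order $s^{-\delta}$, and for $\delta<2$ the correlation is always of
order $s^{1-\delta}$. Because the formulae are uniform, $\mu$ may vary with $s$, so they
contain every crossover. For example, the crossover in a weak initial magnetization
\cite{annibale08,dutta} corresponds to $h(v)=(1+\lambda v)/(1+\lambda)$ with
$0<\lambda<\infty$.

\subsubsection{Conditions for scaling}
~\\
Let $\Omega\subset{\cal B}$ be the set of limit points of $h_s$ as $s\to\infty$. As the limit
set of a continuous curve in a compact space, it is non-empty and connected. Since
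$h_{\lambda s}(v)=h_s(\lambda v)/h_s(\lambda)$, it is invariant under the dilations
\begin{equation}
(D_\lambda h)(v)=h(\lambda v)/h(\lambda).
\end{equation}
The function $H$ is regularly varying with index $\beta$ precisely when $\Omega=\{v^\beta\}$,
and then $0\le\beta\le1$. In that case
\begin{equation}
\label{psi}
\fl G_h(v)=G_\beta\,v^\psi,\qquad \psi=\beta+\kappa-1,\qquad
G_\beta=\frac{\Gamma(\kappa)\Gamma(1+\beta)}{\Gamma(\kappa+\beta)},\qquad g\sim G_\beta\,uH ,
\end{equation}
and $R$ scales. By (\ref{Cunif}), so does $C$ if $\delta<2$ or $\beta>0$.

Conversely, suppose that $R$ scales, so that $g$ has some index $\psi$. By (\ref{gunif}),
$G_h\propto v^\psi$ for every $h\in\Omega$. Since $G_h$ determines $h$, the set $\Omega$
consists of the single function $v^{\psi+1-\kappa}$.

Suppose next that we know only that $C$ scales. The relation between $C$ and $h$ is
non-linear, and we treat two cases.

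{\it Case $\delta<2$.} For each $h\in\Omega$, the function $f_C$ is proportional to
$[h'(y)+\chi_\infty K_h(y)]/\sqrt{G_h(x)G_h(1)}$. Put $y=1+\epsilon$, so that $x=1+2\epsilon$.
In the integral for $K_h$ write
$G_h(1-\theta)=G_h(1)-\theta G_h'(1)+O(\theta^2)$. The remainder is integrable on $(0,1)$,
and contributes a constant plus $O(\epsilon)$. Therefore
\begin{equation}
K_h(1+\epsilon)=\frac{G_h(1)}{\kappa}\,\epsilon^{-\kappa}+\mbox{const}
+\frac{G_h'(1)}{\kappa(1-\kappa)}\,\epsilon^{1-\kappa}+O(\epsilon).
\end{equation}
Expanding the square root as well, we find
\begin{equation}
f_C(1+2\epsilon)\propto\epsilon^{-\kappa}+\mbox{const}
+\frac{\kappa}{1-\kappa}\frac{G_h'(1)}{G_h(1)}\,\epsilon^{1-\kappa}+O(\epsilon).
\end{equation}
As $0<\kappa<1$, the function $f_C$ determines $G_h'(1)/G_h(1)$. This ratio thus has the same
value $\psi$ for all $h\in\Omega$. Applying this to $D_\lambda h$ gives
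$\lambda G_h'(\lambda)/G_h(\lambda)=\psi$ for every $\lambda>0$. Hence $G_h\propto v^\psi$,
and we conclude as before.

{\it Case $\delta\ge2$.} Let $h\in\Omega$ be different from the constant $1$. Then $h'>0$,
and $f_C(x)\propto h'(y)/\sqrt{h(x)}$ because $\chi_\infty=0$. The logarithmic derivative at
$x=1$ shows that $h''(1)/h'(1)-h'(1)$ has the same value $\rho$ for all such $h$. Applied to
$D_\lambda h$, this gives $v\,[\ln(h'/h)]'=\rho$, that is, $vh'/h=\beta v^{\rho+1}$ for some
$\beta>0$. Since $vh'/h\le1$ for all $v>0$, we must have $\rho=-1$ and $h=v^\beta$. The decay
of $f_C$ at large $x$ fixes $\beta$. Hence $\Omega\subset\{1,v^\beta\}$, and being connected
it is a single point.

\medskip\noindent{\bf Result 2.} {\it At $T_c$ the response scales if and only if $H$ is
regularly varying. The same condition is necessary for the correlation to scale. It is also
sufficient when $\delta<2$ or when the index $\beta$ of $H$ is positive.}
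\medskip

The remaining case is settled next.

\subsubsection{Ageing classes}
~\\
Let $H$ have index $\beta$. To include magnetized states, we consider the connected
correlation $\widetilde C=C-m_0^2/\sqrt{g(t)g(s)}$, which is (\ref{C}) with $A$ in the bracket
replaced by $A_c=A-m_0^2$. If $m_0\ne0$, then $H\sim m_0^2t$ and $\beta=1$ automatically. The
weight of the initial fluctuations relative to the thermal ones is
\begin{equation}
\label{r}
r(t)=\frac{A_c(t)}{2T_c\,tf(t)g(t)}\sim\frac{tA_c(t)}{G_\beta\,\chi(t)H(t)} .
\end{equation}
With $K_\psi(y)=\int_0^1(y-v)^{-\delta}v^\psi dv$, the derivation of (\ref{Cunif}) gives
\begin{equation}
\label{Cr}
\widetilde C(xs,s)\sim2T_c\,sf(s)\,x^{-\psi/2}\left[K_\psi(y)+r(ys)\,y^{\psi+1-\delta}\right].
\end{equation}
So $\widetilde C$ scales if $r(t)$ has a finite limit. It also scales if $r(t)\to\infty$ and
$A_c$ is regularly varying.

There is no other possibility. If $\widetilde C$ scales, put $s=\tau/y$ in (\ref{Cr}). This
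gives $r(\tau)+k(y)\sim\Phi_0(y)\gamma(\tau)/(\tau f(\tau))$, where $\Phi_0>0$ and
$k(y)=y^{\delta-1-\psi}K_\psi(y)$ is not constant. Choose $y_1,y_2$ with $k(y_1)\ne k(y_2)$.
The ratio $[r(\tau)+k(y_1)]/[r(\tau)+k(y_2)]$ converges, so $r(\tau)$ has a limit
$r\in[0,\infty]$. If $r=\infty$, the same relation shows that $r(\tau)$, and hence $A_c$, is
regularly varying.

We now determine which values of $r$ occur. By (iii), $tA_c/H\to\beta$ when $m_0=0$, while
$tA_c/H\to0$ when $m_0\neq0$. For $\delta<2$, equation (\ref{r}) therefore gives $r=0$ if
$m_0\ne0$ or $\beta=0$, and otherwise
\begin{equation}
\label{rI}
r=\frac{\Gamma(1-\kappa)\Gamma(\kappa+\beta)}{\kappa\,\Gamma(\beta)} .
\end{equation}
For $\delta\ge2$ with $m_0=0$ and $\beta>0$, it gives $r=\infty$, and $A$ has index $\beta-1$.
In the other cases with $\delta\ge2$, the value of $r$ is a further parameter of the state.

The exponents follow from (\ref{Cr}).

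(i) For $r=0$, $b=\delta-1$ and $\lambda_C=\lambda_R$.

(ii) For $0<r<\infty$, $b=\delta-1$ and $\lambda_C/z=\delta-1-\psi/2$.

(iii) For $r=\infty$, with $A_c$ of index $-\alpha$, we have
$f_C\propto x^{-\psi/2}y^{-\alpha}$, $b=\alpha+\psi$ and $\lambda_C/z=\alpha+\psi/2$.

The FDR is $X(t,s)=T_cR/\partial_s\widetilde C$. We denote its limit at fixed $x$ by $X(x)$,
and put $X^\infty=\lim_{x\to\infty}X(x)$. The exact derivative is
\begin{equation}
\label{dC}
\fl \partial_s\widetilde C=-\frac{g'(s)}{2g(s)}\,\widetilde C
+\frac{\frac12A_c'(ys)+2T_cf(ys-s)g(s)+T_c\int_0^sf'(ys-\tau)g(\tau)\,d\tau}{\sqrt{g(t)g(s)}} .
\end{equation}
The monotone density theorem applies to $f$, and to $A_c$ when $r>0$. When $r=0$, the bound
$t|A_c'(t)|\le2A_c(t/2)$ shows that the term with $A_c'$ is negligible. To treat $g'$, note
that (\ref{gu}) continues $g$ analytically to ${\rm Re}\,t>0$, with
$|g(t)|\le|t|\,g({\rm Re}\,t)/{\rm Re}\,t$. By Vitali's theorem the convergence
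$g(sv)/g(s)\to v^\psi$ may then be differentiated, and $sg'(s)/g(s)\to\psi$.

Hence the scaling form may be differentiated term by term. For $r<\infty$ we obtain, with
$\Phi(y)=K_\psi(y)+ry^{\psi+1-\delta}$,
\begin{equation}
\frac1{X(x)}=2(y-1)^\delta\left[\left(1-\delta+\frac\psi2\right)\Phi(y)
-\left(y-\frac12\right)\Phi'(y)\right].
\end{equation}
For $r=0$ this gives $X^\infty=(1+\psi)/(2+\psi)$. For $r>0$ and $\psi\ne0$ the right side
grows as $-r\psi y^{\psi+1}$, so $X^\infty=0$. For $\psi=0$,
\begin{equation}
\label{X0}
\frac1{X(x)}=1+[1-(\delta-1)r]\left(\frac{x-1}{x+1}\right)^\delta .
\end{equation}
Finally, if $r=\infty$, then $\psi\ge0$ and $\alpha+\psi>0$. In this case
$s\,\partial_s\widetilde C\sim-[\psi/2+\alpha/(x+1)]\widetilde C$, which is much larger than
$sR$, and so $X(x)=0$.

\medskip\noindent{\bf Result 3.} {\it The connected correlation scales if and only if $H$ is
regularly varying and either $r(t)$ has a finite limit, or $r(t)\to\infty$ with $A_c$
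regularly varying. Every such state belongs to one of the classes in table \ref{table1}.}
\medskip

\begin{table}[t]
\[
\begin{array}{||c|c|l|c|c|c|c||}\hline\hline
\delta&\mbox{Class}&\mbox{Conditions}&\psi&b&\lambda_C/z&X^\infty\\ \hline\hline
<2&\mbox{III}&\beta=0&\delta-2&\delta-1&3\delta/2-1&1-1/\delta\\
&\mbox{I}&\beta>0,~m_0=0&\beta+\delta-2&\delta-1&(\delta-\beta)/2&0^*\\
&\mbox{M}&m_0\ne0&\delta-1&\delta-1&(3\delta-1)/2&\delta/(1+\delta)\\ \hline
\ge2&\mbox{IV}&\beta=0,~r=0&0&\delta-1&\delta&1/2\\
&\mbox{VI}&\beta=0,~0<r<\infty&0&\delta-1&\delta-1&\frac{1}{2-(\delta-1)r}\\
&\mbox{V}&\beta=0,~r=\infty&0&\alpha&\alpha&0\\
&\mbox{II}&\beta>0,~m_0=0&\beta&1&1-\beta/2&0\\
&\mbox{M}_1&m_0\ne0,~r=0&1&\delta-1&\delta+1/2&2/3\\
&\mbox{M}_2&m_0\ne0,~0<r<\infty&1&\delta-1&\delta-3/2&0\\
&\mbox{M}_3&m_0\ne0,~r=\infty&1&1+\alpha&\alpha+1/2&0\\ \hline\hline
\end{array}
\]
\caption{\label{table1} All critical ageing classes of the connected auto-correlation.
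Throughout, $a=\delta-1$ and $\lambda_R/z=\delta+\psi/2$. In classes V and M$_3$, $A_c$ has
index $-\alpha$. $^*$When $\psi=0$, $X^\infty=1$.}
\end{table}

We comment on the table. For $C_k(0)\propto|k|^{\sigma_0}$ at small $k$, the function $A_c$
has index $-\alpha=-(d+\sigma_0)/\sigma$, and $\beta=\max(0,1-\alpha)$ if $m_0=0$. Classes
I--V then reduce to the regimes of \cite{picone,dutta}, and M and M$_1$ are the magnetized
classes of \cite{annibale06,dutta}. What is added for these classes is their exact domain of
attraction, including its boundary. For instance, $\sigma_0=\sigma-d$ gives
$H\propto\ln t$. This lies in class III when $\delta<2$, and in class V, with $C$ of order
$1/(s\ln s)$, when $\delta>2$.

Classes VI, M$_2$ and M$_3$ are not in the tables of \cite{picone,dutta}. For $\delta>2$,
class VI is realized by $C_k(0)\sim c_0/\omega_k$, for which $(\delta-1)r=c_0/(T_cg(\infty))$.
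Its FDR varies continuously with this amplitude. Classes M$_2$ and M$_3$ are realized by
magnetized states with $\sigma_0=-2\sigma$ and $\sigma_0<-2\sigma$ respectively. For
$\delta<2$, in contrast, a non-zero magnetization makes all connected initial correlations
irrelevant.

The criterion also explains the puzzle of class I. For non-negative initial correlations
$C_{in}({\bf x})$, integrating $A$ over time gives
\begin{equation}
\label{overlap}
2T_cH(\infty)=\sum_{\bf x}C_{in}({\bf x})\,C_{eq}({\bf x}),
\end{equation}
where $C_{eq}({\bf x})\propto|{\bf x}|^{\sigma-d}$ at large distance is the critical
equilibrium correlation. The sum is the variance, per site, of the overlap between the
initial configuration and an independent critical one. If it converges, then $\beta=0$, and
for $\delta<2$ the initial state is forgotten. So what matters is whether the product of the
two correlations is summable, and not which of them decays faster. For power laws the sum
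converges exactly when $\sigma_0>\sigma-d$.

Two statements in \cite{dutta} need amending. First, the equilibrium initial state is not an
exception to class I. It has $C=F((t-s)/2)$, and so $\lambda_C=d-\sigma$, as in the table.
Second, the limits that define $X^\infty$ cannot always be exchanged. In class III with
$\sigma-d<\sigma_0<0$ we have $A\gg f$, and $g'(s)\neq0$ for large $s$. As $t\to\infty$ at
fixed $s$, the first term of (\ref{dC}) dominates and $X\to0$, whereas the table gives
$1-1/\delta$.

\subsubsection{Initial states that do not scale}
~\\
Power-law bounds on the structure factor do not ensure scaling. Take
$C_k(0)\propto|k|^{\sigma_0}(2+\cos\ln|k|)$ with $-d<\sigma_0<\sigma-d$. Then $A$ lies between
two multiples of $t^{-\alpha}$ with $0<\alpha<1$. If $H$ were regularly varying, so would be
$A$, and then $\mu([0,w])$ as $w\to0$. But $w^{-\alpha}\mu([0,w])$ is asymptotic to a
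non-constant periodic function of $\ln w$. By result 2, neither $C$ nor $R$ scales.

Much more irregular behaviour is possible. Fix any increasing function $\ell(t)\ge1$ that
tends to infinity, however slowly. We construct a state with $H\le c\,\ell$ and
$\Omega={\cal B}$.

The finite sums $\sum_ia_i(1-e^{-b_iv})$, with positive $a_i,b_i$ and value $1$ at $v=1$, are
dense in ${\cal B}$ by (\ref{B}). Let $h^{(1)},h^{(2)},\dots$ be a sequence of them in which
every member of a countable dense family occurs infinitely often. Write $a_{ji},b_{ji}$ for
the coefficients of $h^{(j)}$. Choose numbers
\begin{equation}
n_j\ge j\Big(1+\sum_{i<j}n_ih^{(i)}(\infty)\Big).
\end{equation}
For a large time $s_j$, the $j$th layer of the structure factor is defined by spreading, for
each $i$, the weight $n_ja_{ji}b_{ji}/s_j$ uniformly over the shell
$1<s_jw_k/b_{ji}<1+1/j$. Its contribution $H_j$ to $H$ satisfies
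\begin{equation}
\frac{j}{j+1}\,n_jh^{(j)}(t/s_j)\le H_j(t)\le n_jh^{(j)}(t/s_j).
\end{equation}
Starting from $s_0=1$, we choose $s_j>2s_{j-1}$ so large that the layer has total weight at
most $2^{-j}/s_{j-1}$, and that $H_j\le2^{-j}\ell$ at all times. The second requirement can be
met because $h^{(j)}$ is bounded and vanishes at $0$, while $\ell\to\infty$. The remaining
weight is spread uniformly over the zone, and adds at most $1/(2T_c)$ to $H$.

The result is an even, integrable structure factor. It is thus that of a Gaussian state with
decaying correlations, and $H\le c\,\ell$. At $t=s_jv$ the earlier layers contribute at most
$n_j/j$ to $H$, and the later ones at most $v$. Hence $H(s_jv)/n_j-h^{(j)}(v)\to0$ for each
$v$, and $\Omega={\cal B}$.

\medskip\noindent{\bf Result 4.} {\it The possible limits of $R(xs,s)/f(s)$ along sequences
$s\to\infty$ are exactly the functions $(y-1)^{-\delta}\sqrt{G_h(1)/G_h(x)}$ with
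$h\in{\cal B}$. For every $\ell$ as above, a single unmagnetized state with $H\le c\,\ell$
attains all of them.}
\medskip

These functions are distinct for distinct $h$, by the analyticity of $G_h$. In particular,
$H(\infty)<\infty$ is the weakest upper bound on $H$ that guarantees a scaling response.

\section{Phase ordering from arbitrary initial conditions}
\label{sec:low}
We now take $0<T<T_c$. The role of the initial state will be played by the decreasing function
\begin{equation}
B(t)=A(t)+\frac{2Tf_0}{M^2}\,t^{-\delta}H(t).
\end{equation}

\subsection{Constraint function}
We show that $g\simeq B/M^2$, which by (\ref{ulow}) is the same as $g\simeq A/M^2+uH$. Both
sides are positive and linear in $\mu$. It is therefore enough to take $A=e^{-wt}$ and to
obtain estimates uniform in $w\in[0,4]$. Then
\begin{equation}
\label{gw}
g(t)=e^{-wt}\left[1+\int_0^te^{w\tau}u(\tau)\,d\tau\right].
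\end{equation}
Put $\eta=(\delta-1)/2$.

Suppose first that $wt\le\eta\ln t$. Then $e^{w\tau}\le c(1+\tau)^\eta$ for $\tau\le t$, and
by dominated convergence the bracket tends to $M^{-2}$. Also $uH\le tu(t)=o(e^{-wt})$, so the
claim holds.

Suppose next that $wt>\eta\ln t$, so that $H(t)\simeq1/w$. We split the integral at
$\tau_0=t/\ln^2t$ and at $(1-\epsilon)t$. The last part contributes to $g$ an amount between
$u(t)$ and $u(t-\epsilon t)$, multiplied by $(1-e^{-\epsilon wt})/w$. As $\epsilon$ is
arbitrary, this yields the term $uH$. The middle part is at most
$u(\tau_0)t^{-\epsilon\eta}/w=o(u(t)/w)$. There remain the first part and the $1$ in the
bracket. If $wt\le4\delta\ln t$, then $w\tau_0\to0$ and together they give $e^{-wt}/M^2$ to
leading order. Otherwise both they and $e^{-wt}/M^2$ are at most
$M^{-2}e^{-wt/2}\le M^{-2}t^{-2\delta}=o(u(t)/w)$. This proves the claim.

\subsection{Auto-correlation and auto-response functions}
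The bracket in (\ref{C}) is $\simeq B(ys)$. To see this, again take $A=e^{-wt}$. If
$wys\le\eta\ln s$, the integral and the second term of $B$ are both $O(s^{1-\delta})$, while
$A(ys)\ge s^{-\eta}$. Otherwise $ws\to\infty$. By (\ref{gw}) and (\ref{ulow}), $wM^2g$ is the
probability density of the sum of an exponential variable of mean $1/w=o(s)$ and an
independent variable with a fixed distribution. It is therefore concentrated on $\tau=o(s)$.
The integral term is then $\simeq2Tf(ys)/(wM^2)$, which is the second term of $B(ys)$. Hence
\begin{equation}
\label{low}
C(xs,s)\simeq M^2\frac{B(ys)}{\sqrt{B(xs)B(s)}},\qquad
R(xs,s)\simeq f(ys-s)\sqrt{\frac{B(s)}{B(xs)}} .
\end{equation}

Thus $R$ scales if and only if $B$ is regularly varying, and in that case $C(xs,s)$ has a
positive limit. Conversely, suppose that $C(xs,s)$ has a positive limit for every $x>1$, and
let $\Lambda=\ln B$. By (\ref{low}), the second differences
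$\Lambda(js-s)-2\Lambda(js)+\Lambda(js+s)$ converge as $s\to\infty$ for each integer $j\ge2$.
For an integer $n\ge2$, the combination
\begin{equation}
e_n(s)=n\Lambda(s)-(n+1)\Lambda(ns)+\Lambda(n^2s)
\end{equation}
vanishes when $\Lambda$ is affine. It is therefore a linear combination of these second
differences, and converges too. With $\Delta(s)=\Lambda(s)-\Lambda(ns)$ we have
$e_n(s)=n\Delta(s)-\Delta(ns)$. Moreover $\Delta(s)=O(\ln s)$, since $B$ is decreasing and
$B\ge ct^{-\delta}$. Iterating,
\begin{equation}
\Delta(s)=\sum_{i\ge0}n^{-i-1}e_n(n^is),
\end{equation}
so $\Delta(s)$ converges. Hence $B(vs)/B(s)$ has a positive limit for all rational $v$, and by
monotonicity $B$ is regularly varying.

Finally, $B$ can be replaced by $A+f$. Suppose that one of these two functions has index
$-\alpha$; necessarily $0\le\alpha\le\delta$. If $\alpha<\delta$, then
$H\le t^{\max(0,1-\alpha)+o(1)}$. Both $f$ and $t^{-\delta}H$ are then negligible, and the two
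functions are asymptotic to $A$. If $\alpha=\delta$, then $H(\infty)<\infty$, and each function
is asymptotic to $A+\lambda t^{-\delta}$ for some $\lambda>0$. Slow variation of
$t^\delta A+\lambda$ for one $\lambda>0$ implies it for all.

\medskip\noindent{\bf Result 5.} {\it For $0<T<T_c$, equation (\ref{low}) holds uniformly over
all initial states. The following are equivalent: $R$ scales; $C(xs,s)$ has a positive limit
for every $x>1$; $A+f$ is regularly varying. If its index is $-\alpha$, then
$0\le\alpha\le\delta$ and}
\begin{equation}
C(xs,s)\to M^2\left[\frac{4x}{(x+1)^2}\right]^{\alpha/2},\qquad
\lambda_C=\frac{\sigma\alpha}2,\qquad\lambda_R=d-\frac{\sigma\alpha}2 .
\end{equation}

\noindent
For power laws $\sigma\alpha=d+\min(\sigma_0,0)$. The exponents $(d\pm\sigma_0)/2$ of
\cite{dutta} are thus valid only for $\sigma_0\le0$. For $\sigma_0>0$ thermal noise restores
$\lambda_C=\lambda_R=d/2$, even if the initial structure factor vanishes near $k=0$.

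\section{Fluctuations of the constraint}
\label{sec:finite}
We return to the finite system (\ref{langevin}) at $T=T_c$, started from an arbitrary
configuration $S(0)$ on the sphere. In a real orthonormal eigenbasis of $\omega$, let $\mu$
give the weight $S_k(0)^2/N$ to $w_k$. Let $A$, $H$, $g$ and $C$ be the infinite-volume
quantities that belong to this $\mu$. We fix $x>1$ and let
\begin{equation}
s\to\infty,\qquad\zeta=s^\delta/N\to0,
\end{equation}
that is, $1\ll s\ll L^\sigma$. All times below are at most $xs$. Brackets denote the noise
average, and $\|\cdot\|$ the root mean square.

\subsection{Constraint function}
We use a stochastic form of the usual rescaling of the spins. Let $Y$ solve the It\^o equation
\begin{equation}
dY=-\omega Y\,dt+\sqrt{2T_c\,g_N}\,dW,\qquad g_N=|Y|^2/N,\qquad Y(0)=S(0).
\end{equation}
The coefficients are Lipschitz, so all moments are finite. Also $Y$ never vanishes, since
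$\ln g_N$ has bounded drift and diffusion coefficients. By It\^o's formula, $S=Y/\sqrt{g_N}$
obeys
\[
dS=-P_S\,\omega S\,dt-T_c(1-1/N)S\,dt+\sqrt{2T_c}\,P_S\,dW,
\]
which is the It\^o form of (\ref{langevin}). The modes satisfy
\begin{equation}
\label{modes}
d(Y_k^2)=(2T_c\,g_N-w_kY_k^2)\,dt+2\sqrt{2T_c\,g_N}\,Y_k\,dW_k .
\end{equation}
So the mean $\bar g=\langle g_N\rangle$ solves (\ref{volterra}) exactly, with $f$ replaced by
$f_N(t)=N^{-1}\sum_ke^{-w_kt}$.

Let $p_t({\bf x})$ be the transition probability of the unit-rate random walk on
$\mathbb{Z}^d$ with jump law $J$. Then $f(t)=p_{2t}(0)$ and
$f_N(t)=\sum_{{\bf n}\in\mathbb{Z}^d}p_{2t}(L{\bf n})$. Bass and Levin \cite{bass} proved that,
for $0<\sigma<2$, the $n$-step probability of this walk is at most $cn|{\bf x}|^{-d-\sigma}$.
Averaging over the Poisson number of steps gives $p_t({\bf x})\le ct|{\bf x}|^{-d-\sigma}$.
Therefore
\begin{equation}
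\label{fN}
0\le f_N(t)-f(t)\le ctL^{-d-\sigma}\le c/N .
\end{equation}
Treating $2T_c(f_N-f)*\bar g$ as a source in (\ref{gu}), we get
\begin{equation}
0\le\bar g(t)-g(t)\le\frac cN\,[1+U(t)]\int_0^t\bar g .
\end{equation}
We now use (\ref{elem}), together with $1+U\le cs^\kappa$ and $1+\kappa\le\delta$. The supremum
$\Theta$ of $\bar g/g$ on $[0,xs]$ then obeys $\Theta\le1+c\zeta\Theta$. Hence
$\bar g=(1+O(\zeta))g$.

For the variance, let $\Psi_w$ be the solution of the finite-$N$ Volterra equation with
$A=e^{-wt}$. The estimate just proved gives $0\le\Psi_w\le\Psi_0\le2(1+U)\le cs^\kappa$. By the
Markov property, the expectation of $g_N(t)$ given the history up to $\tau$ is
\begin{equation}
Z_\tau=\frac1N\sum_k\Psi_{w_k}(t-\tau)Y_k(\tau)^2 .
\end{equation}
By (\ref{modes}), the quadratic variation of this martingale grows at a rate of at most
$cs^\kappa g_N(\tau)Z_\tau/N$. Since $\|Z_\tau\|\le\|g_N(t)\|$,
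\begin{equation}
{\rm Var}\,g_N(t)\le\frac{cs^\kappa}{N}\,\|g_N(t)\|\int_0^t\|g_N(\tau)\|\,d\tau .
\end{equation}
The supremum $\Theta'$ of $\|g_N\|/\bar g$ thus obeys $\Theta'^2\le1+c\zeta\Theta'^2$, and we
conclude that
\begin{equation}
\label{gN}
\|g_N(t)-g(t)\|\le c\sqrt\zeta\,g(t).
\end{equation}

\subsection{Auto-correlation function}
For $t=xs$ and $0\le\rho\le t-s$ define
\begin{equation}
\fl Q_\rho=\frac1N\sum_ke^{-w_k\rho}Y_k(s)^2,\qquad
q_\rho=A(s+\rho)+2T_c\int_0^sf(s+\rho-\tau)g(\tau)\,d\tau .
\end{equation}
Since $f\ge cs^{-\delta}$ at these times, (\ref{gunif}) gives $q_\rho\ge cs^{1-\delta}g(s)$,
and (\ref{fN}) gives $f_N=(1+O(\zeta))f$. Integrating (\ref{modes}), we have
\begin{equation}
Q_\rho=A(s+\rho)+2T_c\int_0^sf_N(s+\rho-\tau)g_N(\tau)\,d\tau+{\cal M},
\end{equation}
where ${\cal M}$ is a stochastic integral. By (\ref{gN}), the first two terms differ from
$q_\rho$ by at most $c\sqrt\zeta\,q_\rho$ in norm. The quadratic variation of ${\cal M}$ grows
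at a rate of at most $8T_c\,g_N(\tau)Z'_\tau/N$, where
$Z'_\tau=N^{-1}\sum_ke^{-w_k(s+\rho-\tau)}Y_k(\tau)^2$. This is a non-negative submartingale
that ends at $Q_\rho$, so $\|Z'_\tau\|\le\|Q_\rho\|$. Hence
$\|{\cal M}\|^2\le c\,sg(s)\|Q_\rho\|/N\le c\zeta q_\rho\|Q_\rho\|$. It follows that
\begin{equation}
\label{Q}
\|Q_\rho-q_\rho\|\le c\sqrt\zeta\,q_\rho .
\end{equation}

Solving for $Y$ between $s$ and $t$ gives $Y(t)\cdot Y(s)/N=Q_{(t-s)/2}+{\cal N}$, where the
stochastic integral ${\cal N}$ satisfies
\begin{equation}
\|{\cal N}\|^2=\frac{2T_c}N\int_s^t\langle g_N(\tau)Q_{t-\tau}\rangle\,d\tau
\le\frac{c\,g(s)}N\int_0^{t-s}q_\rho\,d\rho .
\end{equation}
Integrating (\ref{volterra}) at $T_c$ gives $F*g=H$. The last integral is therefore at most
\[
H(t)-H(s)+(F*g)(s)=H(t)\le xH(s)\le xg(s)/u(s).
\]
We divide by $\sqrt{g_N(t)g_N(s)}$, use (\ref{gN}) and (\ref{Q}), and note that
$q_{(t-s)/2}=C(t,s)\sqrt{g(t)g(s)}$.

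\medskip\noindent{\bf Result 6.} {\it For the strictly constrained dynamics at $T_c$ and
$1\ll s\ll L^\sigma$,}
\begin{equation}
\frac{S(xs)\cdot S(s)}N=\left[1+O_P\Big(\sqrt{s^\delta/N}\Big)\right]C(xs,s)
+O_P\Big(1/\sqrt{Nu(s)}\Big),
\end{equation}
{\it where $O_P$ denotes a bound in probability that is uniform over all initial
configurations.}
\medskip

For $\delta<2$ the last term can be absorbed into the first, because $C\ge cs^{1-\delta}$ and
$u$ is of order $s^{\delta-2}$. Equation (\ref{Cunif}) then describes a single thermal history
throughout the window $1\ll s\ll L^\sigma$. For $\delta>2$ the last term is a sampling noise
of order $N^{-1/2}$.

\section{Conclusion}
\label{conc}
We have found the ageing behaviour of the local spin in the non-conserved long-range spherical
model for every initial state.

For a critical quench:\\
(i) the state enters the two-time functions only through $h_s(v)=H(sv)/H(s)$;\\
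(ii) the response scales exactly when $H$ is regularly varying, and for $d/2<\sigma<d$ the
same is true of the correlation;\\
(iii) table \ref{table1} exhausts the classes;\\
(iv) arbitrarily slow growth of $H$ already allows the response to visit every class
infinitely often.

For phase ordering at positive temperature, scaling holds exactly when $A+f$ is regularly
varying. Whenever it holds, $\lambda_C+\lambda_R=d$ and $\lambda_C\le d/2$.

Sections \ref{sec:crit} and \ref{sec:low} use only that the spectrum is bounded and
continuous, and that $f\sim f_0t^{-\delta}$ with $\delta>1$. Results 1--5 therefore hold also
for the short-range model in $d>2$, with $\sigma=2$. The finite-size result has been proved
only for the auto-correlation at $T_c$. We have not treated global observables, for which the
fluctuations of the constraint contribute at leading order \cite{annibale06}. It remains open
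whether the overlap criterion (\ref{overlap}) has an exact analogue in models with finitely
many spin components.

\end{document}
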